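\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\ceil}[1]{\left\lceil#1\right\rceil}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Low-Diameter Tree Packing with Constant Congestion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is \emph{$(k,D)$-connected} if any two of its vertices are joined by $k$ edge-disjoint paths of length at most $D$. Chuzhoy, Parter and Tan showed that such a graph on $n$ vertices has $k$ spanning trees of diameter $O(D\log n)$ with edge-congestion $O(\log n)$. They asked whether the congestion can be removed, or at least made constant. For constant congestion, the known diameter bound in terms of $D$ was exponential.

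We determine the trade-off between congestion and diameter. For every $0<\epsilon\le 1$, we efficiently pack $\ceil{k/4}$ spanning trees of diameter $D^{1+\epsilon}\polylog n$ with congestion $O(1/\epsilon)$. Congestion $6$ already gives diameter $O(D^3\log^6 n)$.

This is optimal up to the constant in $O(1/\epsilon)$ and the polylogarithmic factors: there are planar $(k,D)$-connected multigraphs in which any $c+1$ spanning trees of diameter at most $\gamma D^{1+1/(c+1)}/(ck)$ have a common edge, where $\gamma>0$ is an absolute constant. Hence, for $D\le\sqrt n$, the congestion needed for diameter $D\polylog n$ is $\Theta(1+\log D/\log\log n)$. In particular, the question about edge-disjoint trees has a negative answer.

As an application, we approximate the minimum spanning tree of diameter at most $h$ within a factor $O(1/\epsilon)$, by a tree of diameter $h^{1+\epsilon}\polylog n$.
\end{abstract}

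\section{Introduction}

By the theorem of Tutte~\cite{Tut61} and Nash-Williams~\cite{NW61}, edge connectivity $k$ guarantees $\floor{k/2}$ edge-disjoint spanning trees. In a communication network, three parameters of a family of spanning trees matter. The number of trees governs the throughput, and their diameter governs the delay. Their \emph{congestion}, which is the largest number of trees containing a single edge, is the factor lost in throughput and in the number of faulty edges that can be tolerated. The classical theorem controls the number and the congestion, and says nothing about the diameter.

Chuzhoy, Parter and Tan~\cite{CPT20} showed that a $k$-edge-connected graph of diameter $D$ has $\floor{k/2}$ spanning trees of diameter $O((101k\ln n)^D)$ with congestion $2$, and that the exponential dependence on $D$ is unavoidable. They therefore introduced a stronger hypothesis. A graph is \emph{$(k,D)$-connected} if any two of its vertices are joined by $k$ edge-disjoint paths of length at most $D$. This is clearly necessary for $k$ edge-disjoint spanning trees of diameter $D$. They proved that it suffices for $k$ spanning trees of diameter $O(D\log n)$ with congestion $O(\log n)$, and left two questions open, the first as their main one.

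\begin{quote}
\emph{(1) Does $(k,D)$-connectivity guarantee $k/\polylog n$ edge-disjoint spanning trees of diameter $D\polylog n$?}

\emph{(2) Which diameter does it guarantee if the congestion may be constant, or sublogarithmic?}
\end{quote}

Packings in $(k,D)$-connected graphs have since been used in resilient distributed computation~\cite{FP23}. The construction of~\cite{CPT20} also underlies the recent results of Emdin, Guerraoui and Paramonov on broadcast time~\cite{EGP26a,EGP26b}. These results lose at least a logarithmic factor, and for a common reason: the trees are built in $\Theta(\log n)$ levels, and every level may load the same edge. A different line of work bounds the diameter of edge-disjoint trees in terms of $n$ and the minimum degree~\cite{CCDGL24,LLTW26}. To our knowledge, the exponential bound above was still the best answer to the second question in terms of $D$.

We answer both questions. With congestion $c\ge 6$, the best possible diameter is $D^{1+\Theta(1/c)}$, up to factors polylogarithmic in $n$.

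\subsection{Our Results}

All edges have unit length, and parallel edges are allowed. An algorithm is \emph{efficient} if it runs in (expected) polynomial time.

\paragraph{Packing Trees with Constant Congestion.}
Our main result is the following.

\begin{theorem}\label{thm:upper}
There is an efficient randomized algorithm that, given an integer $s\ge1$ and a $(k,D)$-connected $n$-vertex graph with $k\le n$, computes $\ceil{k/4}$ spanning trees with congestion at most $3(s+1)$, each of diameter
\[
O\!\left(D^{1+2/s}\log^{3+3/s}n\right).
\]
\end{theorem}

The hidden constant is absolute. For $s=1$ we get congestion $6$ and diameter $O(D^3\log^6 n)$. For constant $s$, the number of trees per unit of congestion is within a constant factor of $k$, as in the classical theorem. If $D\le\polylog n$, then constant congestion suffices for diameter $D\polylog n$. The assumption $k\le n$, also made in~\cite{CPT20}, holds in every simple graph.

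\paragraph{A Matching Lower Bound.}
The factor $D^{\Theta(1/s)}$ is necessary, even if we ask for only one more tree than the congestion allows on an edge.

\begin{theorem}\label{thm:lower}
Let $c,k,\beta,D,n$ be positive integers with $D\ge(10^4ck\beta)^{c+1}$ and $n\ge D^2$. There is a planar $(k,D)$-connected $n$-vertex graph in which any $c+1$ spanning trees of diameter at most $\beta D$ have a common edge.
\end{theorem}

A non-planar version holds for simple graphs. The case $c=1$ refutes (1): the connectivity $k$ and the ratio $\beta$ can both be polynomial in $n$, and still no two spanning trees of diameter $\beta D$ are edge-disjoint. Together, the two theorems identify the congestion at which diameter $D\polylog n$ becomes possible.

\begin{corollary}\label{cor:threshold}
Fix a constant $a\ge6$, let $n$ be sufficiently large, and let $D\le\sqrt n$. Let $\eta^*$ be the least number such that, for all $k\le n$, every $(k,D)$-connected $n$-vertex graph has at least $k/\log^a n$ spanning trees of diameter at most $D\log^a n$ with congestion at most $\eta^*$. Then
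\[
\eta^*=\Theta\!\left(1+\frac{\log D}{\log\log n}\right),
\]
where the constants depend only on $a$.
\end{corollary}

Thus the $O(\log n)$ congestion of~\cite{CPT20} is within a factor $O(\log\log n)$ of optimal when $D$ is polynomial in $n$, and is far from optimal when $D$ is small.

\paragraph{Bounded-Diameter Minimum Spanning Trees.}
In a graph with non-negative edge costs, let $\OPT_h$ be the least cost of a spanning tree of diameter at most $h$. Marathe et al.~\cite{MRS98} find a tree of cost $O(\log n)\OPT_h$ and diameter $O(h\log n)$. Hershkowitz and Huang~\cite{HH24} obtain cost $O(n^\epsilon/\epsilon)\OPT_h$ and diameter $O(h/\epsilon)$. Kapoor and Sarwat~\cite{KS07} obtain cost $O(1/\epsilon)\OPT_h$ and diameter $O(hn^\epsilon/\epsilon)$. We replace $n^\epsilon$ in the last bound by $h^\epsilon\polylog n$.

\begin{theorem}\label{thm:mst}
There is an efficient randomized algorithm that, given an integer $s\ge 1$ and a feasible instance as above, computes a spanning tree of cost at most $24(s+1)\OPT_h$ and diameter $O(h^{1+2/s}\log^{3+3/s}n)$.
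\end{theorem}

For $h\le\polylog n$ this appears to be the first constant-factor approximation in general graphs that exceeds the diameter bound by only a polylogarithmic factor. Section~\ref{sec:apps} also describes consequences for broadcast.

\paragraph{Techniques and Their Sources.}
As in~\cite{MRS98,CPT20}, we build a chain $V=S_0\supseteq S_1\supseteq\cdots$ and connect each $S_i$ to $S_{i+1}$. Shrinking the sets quickly by cutting trees into pieces follows~\cite{KS07}, and charging along a tree traversal is close to~\cite{HH24}. We use the trees of~\cite{CPT20} as a black box, and a special case of the splitting-off theorem of Bang-Jensen, Frank and Jackson~\cite{BFJ95}, which we prove for completeness.

The new idea is to keep the $\Theta(\log n)$ levels but let each edge serve only $s+1$ of them. Level $i$ is forbidden to use any edge that level $i+s+1$ might need. This forces more vertices into $S_{i+1}$, which in turn forbids more edges. We break the circularity by making each level an \emph{online} algorithm, and show that the resulting feedback loop is a contraction.

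The lower bound nests instances recursively, as in the directed congestion gap of Leighton, Rao and Srinivasan~\cite{LRS98} and the scheduling construction of Chuzhoy and Naor~\cite{CN06}. In our setting, lengths have to do the work of edge directions, and every vertex of the construction must itself be highly connected by short paths.

\subsection{Open Problems}

Our bounds on the exponent of $D$ at congestion $c$ are $1+1/(c+1)$ and roughly $1+6/c$, and we do not know the right constant. We also do not know whether congestion $2$ suffices for $\Omega(k)$ trees of diameter $\poly(D,\log n)$. The power of $\log n$ in Theorem~\ref{thm:upper} is larger than in~\cite{CPT20} and can probably be reduced. Finally, our algorithm is sequential, and a fast distributed version would be of interest.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation and states the two results that we import. Theorem~\ref{thm:upper} is proved in Section~\ref{sec:upper}. Theorem~\ref{thm:lower} and Corollary~\ref{cor:threshold} are proved in Section~\ref{sec:lower}. Section~\ref{sec:apps} contains the applications.

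\section{Preliminaries}\label{sec:prelim}

Logarithms are in base $2$, and $n\ge2$. The congestion of a family of paths or edge sets is the maximum number of members, counted with repetition, that contain one edge. The congestion of a flow is the maximum total flow on an edge. In a digraph, $d^+(Y)$ and $d^-(Y)$ are the numbers of arcs leaving and entering the vertex set $Y$. A \emph{trail} is a directed walk that repeats no arc.

For a vertex set $C$ in a digraph, a \emph{$C$-forest} is an acyclic set of arcs in which each vertex outside $C$ has exactly one outgoing arc and the vertices of $C$ have none. Every vertex then has a unique path to $C$ in the forest, whose length is the \emph{depth} of the vertex.

\begin{theorem}[Edmonds~\cite{Edm73}; see also~\cite{Lov76}]\label{thm:edmonds}
If every vertex outside $C$ has $t$ arc-disjoint paths to $C$, then there are $t$ arc-disjoint $C$-forests, and they can be computed efficiently.
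\end{theorem}

\begin{theorem}[{\cite[Theorem 1.4]{CPT20}}]\label{thm:cpt}
There is an efficient randomized algorithm that, given a $(k,D)$-connected $n$-vertex graph with $k\le n$, computes $k$ spanning trees of diameter $O(D\log n)$ whose congestion is $O(\log n)$ with high probability.
\end{theorem}

The congestion can be checked, so by repeating the algorithm we may assume that the bound holds. This is our only use of randomness.

\section{Tree Packing with Constant Congestion: Proof of Theorem~\ref{thm:upper}}\label{sec:upper}

Let $G=(V,E)$ be the input graph, and fix a root $r$. Let $B_1,\ldots,B_k$ be the trees of Theorem~\ref{thm:cpt}, rooted at $r$. We call them \emph{guide trees}. Choose integers $\eta=O(\log n)$ and $D\le\Delta=O(D\log n)$ that bound their congestion and their depth. Set
\[
\lambda=\ceil{(160\eta\Delta)^{1/s}}\ge2,\qquad \rho=40\lambda,\qquad t=\ceil{k/4}.
\]

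For $v\ne r$, let $P(v)$ be the edge set of $k$ edge-disjoint $v$--$r$ paths of minimum total length. It can be found by a minimum-cost flow computation, and $|P(v)|\le kD$. The \emph{footprint} $H(v)$ consists of $P(v)$ and the edges of the $v$--$r$ paths in all guide trees. Thus $|H(v)|\le 2k\Delta$. Put $H(r)=\emptyset$ and $H(S)=\bigcup_{v\in S}H(v)$.

The following online algorithm implements one level of the construction.

\begin{theorem}\label{thm:level}
There is an efficient algorithm that maintains a set $S\subseteq V$ of \emph{terminals}, a set $C\subseteq S$ of \emph{centers}, and a set $X\subseteq E$ of \emph{blocked} edges. Initially $S=C=\{r\}$ and $X=\emptyset$. It receives an arbitrary sequence of operations, each of which adds a vertex to $S$ or an edge to $X$. In response it may add terminals to $C$, and it never removes a center. After each operation the following hold.
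\begin{enumerate}
\item[(a)] $\displaystyle |C|-1\le\frac{10}{\rho}(|S|-1)+\frac{20\eta}{k}|X|$.
\item[(b)] One can efficiently compute edge sets $A_1,\ldots,A_t\subseteq H(S)\setminus X$ with congestion at most $3$ such that, in each $A_j$, every terminal has a path to $C$ of length at most $R=O(\rho^2\eta D+\Delta\log n)$.
\end{enumerate}
\end{theorem}

We first derive Theorem~\ref{thm:upper} from it. Run one copy of the algorithm for each level $i=0,1,2,\ldots$, and denote its sets by $S_i,C_i,X_i$. Add all vertices to $S_0$. Then perform the following steps, in any order, for as long as one of them is possible:
\begin{itemize}
\item if there is a vertex $v\in C_i\setminus S_{i+1}$, add $v$ to $S_{i+1}$;
\item if there is an edge $e\in H(S_{i+s+1})\setminus X_i$, add $e$ to $X_i$.
\end{itemize}
Since all sets only grow, at all times $S_{i+1}\subseteq C_i\subseteq S_i$ and $X_i\subseteq H(S_{i+s+1})$.

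\begin{claim}\label{cl:contraction}
After every step, $S_i=\{r\}$ for all $i\ge i^*:=\ceil{\log 2n}$.
\end{claim}
\begin{proof}
Let $N_i=|S_i|-1$. Then $|X_i|\le 2k\Delta N_{i+s+1}$, so property (a) gives
\[
N_{i+1}\le\frac{10}{\rho}N_i+40\eta\Delta N_{i+s+1}\le\frac{1}{4\lambda}N_i+\frac{\lambda^s}{4}N_{i+s+1}.
\]
Let $W=\sum_{i\ge0}\lambda^iN_i$. This sum is finite, as only finitely many steps have been made. Multiplying the inequality by $\lambda^{i+1}$ and summing over $i\ge0$ gives $W-N_0\le W/4+W/4$. Hence $W\le2N_0<2n$, and $N_i=0$ whenever $\lambda^i\ge2n$.
\end{proof}

The process therefore stops after at most $i^*(n+|E|)$ steps. At that point $S_{i+1}=C_i$ and $X_i=H(S_{i+s+1})$ for every $i$. Let $A^i_1,\ldots,A^i_t$ be the edge sets that property (b) provides at level $i$, and let $G_j=(V,\bigcup_{i<i^*}A^i_j)$.

In $G_j$, every vertex of $S_i$ is within distance $R$ of $S_{i+1}$. So every vertex is within distance $i^*R$ of $r$. Let $T_j$ be a BFS tree of $G_j$ rooted at $r$. Since $\rho=O((D\log^2n)^{1/s})$, its diameter is at most
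\[
2i^*R=O\!\left(D^{1+2/s}\log^{2+4/s}n+D\log^3n\right)=O\!\left(D^{1+2/s}\log^{3+3/s}n\right).
\]

To bound the congestion, consider an edge $e\in H(V)$, and let $m$ be the largest index with $e\in H(S_m)$. Level $i$ uses only edges of $H(S_i)\setminus H(S_{i+s+1})$, so it can use $e$ only if $m-s\le i\le m$. Each of these $s+1$ levels uses $e$ in at most three sets. Edges outside $H(V)$ are never used. This proves Theorem~\ref{thm:upper}, and it remains to prove Theorem~\ref{thm:level}.

\subsection{A Single Level: Proof of Theorem~\ref{thm:level}}

The algorithm creates centers by two rules. After each operation, it applies them until neither is applicable. The first rule ensures that the terminals can be joined to $C$ by $t$ forests made of short paths, although these forests may be deep. The second rule ensures that large pieces of the forests can be joined to $C$ directly. Put
\[
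K=\ceil{k/2},\qquad L=\rho D,
\]
and note that $t=\ceil{K/2}$.

\paragraph{The support.}
We maintain a multiset $F$ of weighted arcs on $V$, initially empty. An \emph{ordinary arc} is an orientation of an edge of $H(S)\setminus X$, and has weight $1$. Every edge carries at most two ordinary arcs, which may have the same direction. A \emph{penalty arc} goes from a vertex other than $r$ to $r$, corresponds to no edge of $G$, and has weight $L$. With $d^+,d^-$ referring to $F$, we keep two invariants.
\begin{enumerate}
\item[(I1)] For every $x\notin S$, the difference $d^+(x)-d^-(x)$ is at least the number of blocked edges at $x$.
\item[(I2)] For every $Y\subseteq V\setminus C$ that contains a terminal, $d^+(Y)\ge K$.
\end{enumerate}
Neither invariant is harmed when a terminal is added to $C$.

When an edge $xy$ is blocked, we replace each ordinary arc on it by a penalty arc with the same tail. We also add one more penalty arc at $x$ and one at $y$. Penalty arcs with tail $r$ are omitted. The replacement does not decrease $d^+(x')-d^-(x')$ for any $x'\ne r$, nor $d^+(Y)$ for any $Y\not\ni r$, and the two extra arcs restore (I1). The weight of $F$ grows by at most $4L$.

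When a vertex $v$ becomes a terminal, we add both orientations of every edge of $P(v)\setminus X$ that currently carries no ordinary arc. The weight grows by at most $2kD$, and no difference $d^+(x)-d^-(x)$ changes. We need to verify (I2) only for sets $Y\subseteq V\setminus C$ whose sole terminal is $v$. Let $b$ be the number of blocked edges with exactly one endpoint in $Y$. The inequality of (I1) holds at every vertex of $Y$, including $v$, and summing it gives
\[
d^+(Y)-d^-(Y)\ge b.
\]
Since $r\notin Y$, at least $k$ edges of $P(v)$ have exactly one endpoint in $Y$. Those that are not blocked carry an arc, so
\[
d^+(Y)+d^-(Y)\ge k-b.
\]
Adding the two inequalities gives $d^+(Y)\ge\ceil{k/2}=K$.

The next lemma turns $F$ into a digraph on the terminals. Its proof is in Section~\ref{sec:split}.

\begin{lemma}\label{lem:split}
If (I1) and (I2) hold, then one can efficiently compute arc-disjoint trails in $F$, called \emph{links}, each going from a terminal to a terminal, with the following property. In the digraph $\Gamma$ on $S$ that has one arc per link, every vertex of $S\setminus C$ has $K$ arc-disjoint paths to $C$.
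\end{lemma}

Call a link \emph{heavy} if its weight is at least $L$, and \emph{light} otherwise. A light link consists of fewer than $L$ arcs, all of them ordinary.

\paragraph{Rule 1.}
Compute $\Gamma$ and, by Theorem~\ref{thm:edmonds}, $K$ arc-disjoint $C$-forests in it. Suppose that for some $v\in S\setminus C$, the path from $v$ to $C$ contains a heavy link in more than $K/2$ of the forests. Then add $v$ to $C$. In each of these forests, delete from $F$ the first heavy link on the path of $v$, and reverse in $F$ the light links that precede it.

Links have both ends in $S$, so deleting or reversing them preserves (I1). In a modified forest, the reversed path leads from the tail of the deleted link to the new center $v$. Hence each of the $K$ forests still leads every terminal to a center. The forests use disjoint sets of arcs of $F$, so (I2) is preserved as well.

\begin{claim}\label{cl:rule1}
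Rule 1 has created at most $8(|S|-1)/\rho+16|X|/k$ centers. If it is not applicable, then $\Gamma$ has $t$ arc-disjoint $C$-forests that consist of light links.
\end{claim}
\begin{proof}
The total weight ever added to $F$ is at most $2kD(|S|-1)+4L|X|$. Each application of the rule removes weight more than $KL/2\ge kL/4$. Since $L=\rho D$, the first assertion follows. If the rule is not applicable, every vertex of $S\setminus C$ has at least $\ceil{K/2}=t$ arc-disjoint paths to $C$ that consist of light links. Apply Theorem~\ref{thm:edmonds} to the light links.
\end{proof}

\paragraph{Rule 2.}
For each guide tree $B_j$, fix a depth-first preorder of $V$, which starts at $r$. The vertices below an edge $e$ of $B_j$ form an interval $I_j(e)$ of this order. Cut the order at both ends of $I_j(e)$ for every blocked edge $e$ of $B_j$. This gives at most $1+2|X\cap E(B_j)|$ \emph{segments}. The path in $B_j$ between two vertices of the same segment contains no blocked edge.

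A terminal $v\notin C$ is \emph{served} in $B_j$ if its segment contains a center $u$ such that fewer than $\rho$ terminals lie strictly between $u$ and $v$ in the order. The rule is: if some $v\in S\setminus C$ is served in fewer than $k/2$ guide trees, add $v$ to $C$.

\begin{claim}\label{cl:rule2}
Rule 2 has created at most $2(|S|-1)/\rho+4\eta|X|/k$ centers. If it is not applicable, then we can assign to each $v\in S\setminus C$ at least $k/2$ paths from $v$ to $C$, called \emph{guide paths}. They lie in $H(S)\setminus X$, have length at most $2\Delta$, and altogether have congestion at most $4\rho\eta$.
\end{claim}
\begin{proof}
Let $Z_j$ be the set of vertices that Rule 2 added to $C$ while they were not served in $B_j$. Consider two vertices of $Z_j\cup\{r\}$ that currently lie in one segment. Segments are only ever split, so they also lay in one segment when the later of them became a center. At that time at least $\rho$ terminals lay between them, and this remains true. Thus, within each segment, consecutive members of $Z_j\cup\{r\}$ are separated by at least $\rho$ terminals other than $r$. It follows that
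\[
|Z_j|+1\le 1+2|X\cap E(B_j)|+(|S|-1)/\rho .
\]
So $\sum_j|Z_j|\le2\eta|X|+k(|S|-1)/\rho$. Every center created by the rule lies in more than $k/2$ of the sets $Z_j$, which gives the first assertion.

Now suppose that the rule is not applicable. For each $v\in S\setminus C$ and each tree $B_j$ in which $v$ is served, choose a center $u$ as in the definition and take the $v$--$u$ path in $B_j$. It has length at most $2\Delta$ and lies in $(H(v)\cup H(u))\setminus X$. It contains an edge $e$ only if exactly one of $u,v$ lies in $I_j(e)$. In that case $v$ is among the $\rho$ nearest terminals on one of the two sides of one of the two ends of $I_j(e)$. So at most $4\rho$ of the paths taken in $B_j$ contain $e$, and $e$ lies in at most $\eta$ guide trees.
\end{proof}

Adding the bounds of Claims~\ref{cl:rule1} and~\ref{cl:rule2} proves property (a). Each application of a rule enlarges $C$, so the algorithm is efficient.

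\paragraph{Constructing the edge sets.}
We need to round a flow with a common sink while keeping \emph{every} path short. The following lemma is proved in Section~\ref{sec:flow}.

\begin{lemma}\label{lem:flow}
Let $C,U_1,\ldots,U_m$ be vertex sets in a graph, and let $\ell\ge1$. Suppose that for each $a$ there is a unit flow from $U_a$ to $C$ on paths of length at most $\ell$, and that these $m$ flows have total congestion at most $1/2$. Then one can efficiently compute edge-disjoint paths $Q_1,\ldots,Q_m$, where $Q_a$ goes from $U_a$ to $C$ and has length at most $4\ell\log(2m)$.
\end{lemma}

Let $\Phi_1,\ldots,\Phi_t$ be the forests of light links from Claim~\ref{cl:rule1}, and let $q=16\rho\eta$. We split each $\Phi_j$ as follows. While it has a vertex of depth at least $q$, take a deepest vertex, and detach the subtree rooted at its ancestor at distance $q-1$. Each detached subtree, called a \emph{piece}, has at least $q$ vertices, has height $q-1$, and contains no center. The vertices that remain have depth less than $q$.

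Every piece $U$ sends one unit of flow to $C$: each of its vertices sends $1/|U|$, divided equally among its guide paths. A terminal belongs to at most $t\le k$ pieces and has at least $k/2$ guide paths. So a guide path carries at most $2/q$ units, and the total congestion is at most $8\rho\eta/q=1/2$. There are at most $nk\le n^2$ pieces. Applying Lemma~\ref{lem:flow} in the graph $(V,H(S)\setminus X)$, we obtain edge-disjoint paths of length $O(\Delta\log n)$, one from each piece to $C$.

Let $A_j$ consist of the edges underlying the links of $\Phi_j$, together with the paths obtained for the pieces of $\Phi_j$. These edges lie in $H(S)\setminus X$. Each edge carries at most two arcs of $F$ and lies on at most one of the new paths, so the congestion is at most $3$.

A terminal that is in no piece of $\Phi_j$ reaches $C$ through fewer than $q$ light links. A terminal in a piece reaches the start of the path of that piece through fewer than $2q$ light links. In both cases its distance to $C$ in $A_j$ is at most
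\[
2qL+O(\Delta\log n)=O(\rho^2\eta D+\Delta\log n).
\]
This proves property (b), and with it Theorem~\ref{thm:level}. \qed

\subsection{Proof of Lemma~\ref{lem:split}}\label{sec:split}

Contract $C$ into $r$, and delete loops and the arcs leaving $r$. By (I1), every non-terminal still has $d^+\ge d^-$. Add dummy arcs from $r$ to the non-terminals so that each of them has $d^+=d^-$. Call a set \emph{relevant} if it contains a terminal and avoids $r$. By (I2), all relevant sets have $d^+\ge K$. Call a relevant set \emph{tight} if equality holds.

\emph{Splitting off} arcs $uz$ and $zw$ means replacing them by one arc $uw$, which is discarded if it is a loop. This keeps the non-terminals balanced. We show that for every arc $uz$ entering a non-terminal $z$, some arc $zw$ can be split off with it so that all relevant sets keep $d^+\ge K$.

Write $d(Y,Z)$ for the number of arcs between disjoint sets $Y,Z$, in either direction. Counting arcs gives the identities
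\begin{align*}
d^+(Y)+d^+(Z)&=d^+(Y\cap Z)+d^+(Y\cup Z)+d(Y\setminus Z,Z\setminus Y),\\
d^+(Y)+d^+(Z)&=d^+(Y\setminus Z)+d^+(Z\setminus Y)+d(Y\cap Z,\overline{Y\cup Z})+d^+(Y\cap Z)-d^-(Y\cap Z).
\end{align*}
Let $Y,Z$ be tight. If $Y\cap Z$ contains a terminal, we use the first identity. Otherwise $d^+(Y\cap Z)=d^-(Y\cap Z)$, both differences are relevant, and we use the second. So one of the following holds:
\begin{enumerate}
\item[(i)] $Y\cap Z$ and $Y\cup Z$ are tight, and $d(Y\setminus Z,Z\setminus Y)=0$;
\item[(ii)] $Y\setminus Z$ and $Z\setminus Y$ are tight, and $d(Y\cap Z,\overline{Y\cup Z})=0$.
\end{enumerate}

Let $\mathcal Y$ be the family of tight sets containing $u$ but not $z$, and let $\mathcal Z$ be the family of tight sets containing $z$ but not $u$. For two sets from the same family, the arc $uz$ rules out (ii). Hence $\mathcal Y$, if non-empty, has a largest member $Y^*$; otherwise put $Y^*=\emptyset$. Likewise $\mathcal Z$, if non-empty, has a smallest member $Z^*$. If both families are non-empty, the arc $uz$ rules out (i) for $Y^*,Z^*$. Then $Z^*\setminus Y^*\in\mathcal Z$, and so $Y^*\cap Z^*=\emptyset$.

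Splitting off $uz,zw$ lowers $d^+(Y)$ by at most one. It does so only if $Y$ contains $u,w$ but not $z$, or contains $z$ but neither $u$ nor $w$. So it suffices to find an arc $zw$ with $w\notin Y^*$ and, if $\mathcal Z\neq\emptyset$, with $w\in Z^*$.

Suppose that $\mathcal Z\ne\emptyset$. If no arc from $z$ ends in $Z^*$, then the relevant set $Z^*\setminus\{z\}$ has out-degree at most $K-d^+(z)+(d^-(z)-1)<K$, a contradiction. So some arc $zw$ has $w\in Z^*$, and then $w\notin Y^*$.

Suppose that $\mathcal Z=\emptyset$. The vertex $z$ has an outgoing arc, since it is balanced. If all its outgoing arcs end in $Y^*$, then $Y^*\cup\{z\}$ is relevant and has out-degree at most $K-1$, again a contradiction.

A suitable arc $zw$ can be found by maximum-flow computations. We split off pairs until all non-terminals are isolated, and then discard the arcs leaving $r$. Each remaining arc represents a trail that starts in $S\setminus C$ and has only non-terminals as inner vertices. Such a trail contains no dummy arc, so it is a trail of $F$ between two terminals. These trails are the links, and Menger's theorem gives the required paths in $\Gamma$. \qed

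\subsection{Proof of Lemma~\ref{lem:flow}}\label{sec:flow}

Replace each edge by two opposite arcs of capacity $1$ and cost $1$, called \emph{graph arcs}, and contract $C$ into a sink. For each index $a$, add a node $a$ with supply $1$ and with uncapacitated zero-cost arcs to the vertices of $U_a$. The given flows show that this network is feasible. Compute an integral minimum-cost flow. It contains no directed cycle, so it never uses both arcs of an edge, and it decomposes into edge-disjoint paths $Q_1,\ldots,Q_m$.

By optimality there are node potentials $\pi$, equal to $0$ at the sink, such that:
\begin{itemize}
\item $\pi(u)-\pi(v)\le1$ for every unused graph arc $uv$, and $\pi(u)-\pi(v)\ge1$ for every used one;
\item $\pi(a)\le\pi(u)$ for all $u\in U_a$, with equality at the first vertex of $Q_a$.
\end{itemize}
In particular $|Q_a|\le\pi(a)$. We bound $\pi(a)$ by a region-growing argument.

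Fix $\theta\ge0$, and let
\[
\psi=\max(\pi-\theta,0),\qquad g=\sum_a\psi(a),\qquad \mu(\theta)=|\{a:\pi(a)>\theta\}|.
\]
Call $\psi(u)-\psi(v)$ the \emph{drop} of the arc $uv$. An unused graph arc has drop at most $1$. The used graph arcs have non-negative drops, and these sum to $g$, by telescoping along the paths $Q_a$.

For each flow-path of the given unit flow from $U_a$, the value $\psi(a)$ is at most $\ell$ plus the total drop of the used arcs on that path. Average this over the unit flow, and sum over all $a$ with $\pi(a)>\theta$. The given flows put at most $1/2$ on any arc, so
\[
g\le\ell\,\mu(\theta)+g/2 .
\]
On the other hand, $g\ge4\ell\,\mu(\theta+4\ell)$. Hence $\mu(\theta+4\ell)\le\mu(\theta)/2$ for all $\theta\geq 0$. Since $\mu(0)\le m$, we get $\pi(a)\le4\ell(\floor{\log m}+1)\le4\ell\log(2m)$ for all $a$. \qed

\section{Lower Bound: Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

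We prove the theorem for arbitrary connected spanning subgraphs in place of spanning trees. Set
\[
b=520c\beta,\qquad w=2b(2k-1),\qquad \ell=\floor{\frac{D}{16(c+1)b}}.
\]
We have $w\le4bk$ and $4(c+1)\le3^{c+1}$, so $16(c+1)bw^c\le(12bk)^{c+1}\le D$. Therefore
\begin{equation}\label{eq:params}
\ell\ge w^c\qquad\text{and}\qquad \frac{b^2\ell}{8}\ge\frac{bD}{256(c+1)}>\beta D .
\end{equation}

\paragraph{The construction.}
A \emph{leg} between two vertices is a path of length $\ell$ with new inner vertices, in which every edge is replaced by $k$ parallel copies. A \emph{gadget of order $j$} contains a path of $w^j$ single edges, called its \emph{spine}. The endpoints of the spine are the \emph{ends} of the gadget.

A gadget of order $0$ is a single edge. For $j\ge1$, concatenate $w$ gadgets of order $j-1$, called \emph{cells}, and let $x_0,\ldots,x_w$ be their ends in order. Group the cells into $2b$ consecutive \emph{blocks} of $2k-1$ cells each, numbered $1,\ldots,2b$. Add new vertices $h_0,\ldots,h_{2b}$, called \emph{hubs}. Join the $2k$ vertices $x_i$ of block $a$ by legs alternately to $h_{a-1}$ and $h_a$, starting with $h_{a-1}$. The vertex shared by blocks $a$ and $a+1$ is assigned to $h_a$ by both blocks, and receives one leg. Thus every cell of block $a$ has one end joined to $h_{a-1}$ and the other to $h_a$.

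Take a gadget of order $c+1$. It has $(w+1)\sum_{i=0}^{c}w^i\le2w^{c+1}\le 2D$ legs, and every vertex lies on a leg. So it has at most $2D(\ell+1)\le D^2\le n$ vertices. We obtain $G$ by adding pendant vertices, each joined to one fixed end of the gadget by $k$ parallel edges, until there are $n$ vertices.

Every gadget in the recursion meets the rest of $G$ only in its two ends. The graph is planar: draw the spine on a line, the even hubs above it and the odd hubs below it, and draw each cell recursively in a thin region between its ends.

\begin{claim}\label{cl:conn}
The graph $G$ is $(k,D)$-connected.
\end{claim}
\begin{proof}
A \emph{bundle of length $d$} between two vertices is a family of $k$ walks between them, each of length at most $d$, no two of which share a spine edge. All other edges have $k$ parallel copies. So shortening the walks to paths and giving each path its own copies yields $k$ edge-disjoint paths. Bundles that use disjoint sets of spine edges can be concatenated.

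We show by induction on $1\le j\le c+1$ that, inside a gadget of order $j$, every vertex has a bundle of length $8jb\ell$ to each end, and every two vertices have a bundle of length $16jb\ell$.

The spines of $k$ cells of block $a$ give a bundle between $h_{a-1}$ and $h_a$, of length $2\ell+w^{j-1}\le3\ell$. So any two hubs have a bundle of length $6b\ell$ that uses only the blocks between them.

A vertex on the leg of some $x_i$ has a bundle of length $\ell$ to the hub of that leg, with no spine edges. Every other vertex lies inside a cell, say of block $a$, and then $j\ge2$. By induction it has bundles of length $8(j-1)b\ell+\ell$ to both $h_{a-1}$ and $h_a$, whose spine edges lie in its own cell.

To reach an end, go to the hub on the side of that end, continue through the blocks to $h_0$ or $h_{2b}$, and take a last leg. The length is at most $8(j-1)b\ell+6b\ell+2\ell\le8jb\ell$.

For two vertices inside the same cell, use the induction hypothesis. For any other pair, send each vertex to the hub on the side facing the other, and join the two hubs. If the vertices lie inside different cells of one block $a$, send both to $h_a$. The three bundles use disjoint sets of spine edges, and their total length is at most $16(j-1)b\ell+2\ell+6b\ell\le16jb\ell$.

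Finally, $16(c+1)b\ell\le D$, and a pendant vertex has a bundle of length $8(c+1)b\ell+1\le D$ to every other vertex.
\end{proof}

A \emph{crossing} of a gadget is a path inside the gadget that joins its two ends. It is \emph{short} if its length is less than $b\ell/4$. The next two observations concern a gadget $\Sigma$ of order at least $1$ in $G$.

\begin{observation}\label{obs:many}
Let $T$ be a connected spanning subgraph of $G$ of diameter at most $\beta D$. Then more than $b/2$ blocks of $\Sigma$ have a cell with a short crossing in $T$.
\end{observation}
\begin{proof}
Take a shortest path $Q$ in $T$ from the middle hub $h_b$ to the set of ends of $\Sigma$. It stays inside $\Sigma$. By symmetry, assume that it reaches $x_0$.

Let $a\le b$, and delete the edges and inner vertices of the cells of block $a$. This separates $\Sigma$ into two parts. One consists of $h_0,\ldots,h_{a-1}$, their legs and the earlier blocks, and contains $x_0$. The other consists of $h_a,\ldots,h_{2b}$, their legs and the later blocks, and contains $h_b$. So $Q$ contains a crossing of some cell of block $a$.

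These $b$ crossings are edge-disjoint, and $|Q|<b^2\ell/8$ by~\eqref{eq:params}. Hence fewer than $b/2$ of them have length at least $b\ell/4$.
\end{proof}

\begin{observation}\label{obs:few}
A short crossing of $\Sigma$ contains all spine edges of all but fewer than $b/2$ blocks of $\Sigma$.
\end{observation}
\begin{proof}
A crossing that enters a leg traverses all of it, so a short crossing uses fewer than $b/4$ legs. Say that a leg \emph{spoils} block $a$ if it lies in a cell of that block or ends at $h_{a-1}$ or $h_a$. A leg spoils at most two blocks, so fewer than $b/2$ blocks are spoiled by legs of the crossing. Once all legs that spoil block $a$ are deleted, each spine edge of block $a$ is a bridge separating the ends of $\Sigma$. So a crossing that uses none of these legs contains all of those edges.
\end{proof}

Let $T_1,\ldots,T_{c+1}$ be connected spanning subgraphs of diameter at most $\beta D$. For $j=c,c-1,\ldots,0$ we find a gadget $\Sigma_j$ of order $j$ such that
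\begin{center}
$T_{j+1}$ contains a short crossing of $\Sigma_j$, and $T_{j+2},\ldots,T_{c+1}$ contain the spine of $\Sigma_j$.
\end{center}
We obtain $\Sigma_c$ by applying Observation~\ref{obs:many} to $T_{c+1}$ and the gadget of order $c+1$. Suppose that we have $\Sigma_j$, with $j\ge1$. Apply Observation~\ref{obs:many} to $T_j$, and Observation~\ref{obs:few} to the short crossing in $T_{j+1}$. Some block of $\Sigma_j$ has all its spine edges in $T_{j+1}$, and also has a cell with a short crossing in $T_j$. Let $\Sigma_{j-1}$ be this cell.

The gadget $\Sigma_0$ is a single edge, and it belongs to all of $T_1,\ldots,T_{c+1}$. This proves Theorem~\ref{thm:lower}. \qed

\paragraph{Simple graphs.}
Replace each vertex of $G$ by a clique with vertices numbered $0,\ldots,k$. Let each spine edge join the vertices numbered $0$. Replace each class of $k$ parallel edges by the matching that joins equal numbers $1,\ldots,k$.

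The resulting simple graph has $(k+1)n$ vertices and is $(k,3D+2)$-connected. For two vertices in different cliques, the $m$-th path of a bundle uses the $m$-th matching edges, and moves within a clique through vertex $m$. Two vertices in the same clique are joined by $k$ edge-disjoint paths of length at most $2$. Contracting the cliques maps a spanning tree to a connected spanning subgraph of $G$ of no larger diameter. So any $c+1$ spanning trees of diameter at most $\beta D$ still share a spine edge.

\paragraph{Proof of Corollary~\ref{cor:threshold}.}
Theorem~\ref{thm:upper} with $s=3+\ceil{2\log D/\log\log n}$ gives diameter $O(D\log^5n)$, and hence the upper bound. For the lower bound, put
\[
\beta=\ceil{\log^an},\qquad k=\ceil{\log^{a+1}n},\qquad c+1=\floor{\frac{\log D}{(2a+4)\log\log n}}.
\]
If $c<1$, the trivial bound $\eta^*\ge1$ suffices. Otherwise $10^4ck\beta\le\log^{2a+4}n$ for large $n$, so Theorem~\ref{thm:lower} applies. Since $k/\log^an\ge\log n\ge c+1$, we get $\eta^*\ge c+1$. \qed

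\section{Applications}\label{sec:apps}

\subsection{Bounded-Diameter Spanning Trees: Proof of Theorem~\ref{thm:mst}}

We may assume that the graph is simple and that $h\le n$. Consider the linear program that chooses $x\in[0,1]^E$ of minimum cost such that every pair of vertices, on its own, can send one unit of flow within capacities $x$ on paths of length at most $h$. Its optimum is at most $\OPT_h$. Writing each flow in a layered graph with $h+1$ layers, we can solve the program efficiently and decompose each flow into at most $k$ paths, for some $k=\poly(n)$.

Form a multigraph with $\floor{2kx_e}$ copies of each edge $e$. Its total cost is at most $2k\cdot\OPT_h$. For a pair of vertices with flow $f$, take $\floor{2kf(P)}$ copies of each flow-path $P$. This gives at least $2k-k=k$ paths, and at most $\floor{2kx_e}$ of them use $e$. So the multigraph is $(k,h)$-connected.

Add $k$ pendant vertices, each joined to a fixed vertex by $k$ parallel edges of cost $0$. The new graph is $(k,h+1)$-connected, and its number of vertices is between $k$ and $\poly(n)$. Theorem~\ref{thm:upper} gives at least $k/4$ spanning trees of diameter $O(h^{1+2/s}\log^{3+3/s}n)$, whose total cost is at most $3(s+1)\cdot2k\cdot\OPT_h$. The cheapest one costs at most $24(s+1)\OPT_h$. The pendant vertices are leaves of this tree, and we delete them. \qed

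\subsection{Broadcast}

Consider a synchronous $(k,D)$-connected network in which an edge carries one message per round, and suppose that the trees of Theorem~\ref{thm:upper} have been computed in advance. Every edge can take turns among the at most $3(s+1)$ trees that contain it. A source divides $N$ messages evenly among the trees and pipelines them. The broadcast then takes
\[
O\!\left(s\left(N/k+D^{1+2/s}\log^{3+3/s}n\right)\right)
\]
rounds. For constant $s$ the rate is $\Omega(k)$ messages per round, while the trees of Theorem~\ref{thm:cpt} guarantee $\Omega(k/\log n)$.

The same logarithmic factor is saved in the secure broadcast scheme of~\cite{CPT20}. The source splits a message into $\ceil{k/4}$ uniformly random shares whose XOR is the message, and sends one share over each tree. A fixed set of fewer than $k/(12(s+1))$ edges misses at least one tree. An eavesdropper on these edges therefore learns nothing about the message.

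\end{document}
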